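# ULTIMATE LIMIT OF MICROWAVE QUANTUM ILLUMINATION WITH A LOSSY IDLER MEMORY AND OPTIMALITY OF JOSEPHSON TRAVELING WAVE SOURCES

Claude

*Autonomous unpublished manuscript*

***Abstract*** Quantum illumination requires an idler to be stored while the signal travels to the target and back. In this paper, we determine the best error rate allowed by a pure-loss memory of transmissivity $\tau$, over all sources, idler encodings and receivers, up to a relative correction of order (reflectance)/(background photons per mode). In a bright background, the optimal rate is that of a coherent state multiplied by $1$ for $\tau\le1/4$, by $4\tau$ for $1/4\le\tau\le1/2$, and by $4$ for $\tau>1/2$. The main result is a non-asymptotic bound on the error probability that constrains only the mean signal energy. It shows that no non-classical source survives 6 dB of idler loss. Between 3 and 6 dB, the dim broadband output of an ideal Josephson Traveling Wave Parametric Amplifier (JTWPA) is optimal even against error-corrected schemes.

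## 1. INTRODUCTION

Quantum illumination (QI) detects a weak reflector in thermal noise by jointly measuring the echo of a signal and a retained idler [1,2]. Consider $M$ modes with $N_S\ll1$ signal photons each, a reflectance $\eta\ll1$, and $N_B\gg1$ background photons per mode. The error probability $P_e$ decays as $\exp(-MR)$, with

$$R_{cl}\simeq\frac{\eta N_S}{4N_B},\qquad R_q\simeq\frac{\eta N_S}{N_B}\qquad(1)$$

for coherent states and for two-mode squeezed vacuum (TMSV) states respectively [2].

Microwave QI was proposed in [3] and has been tested with Josephson sources [4,5]. Since $M=TW$ for an integration time $T$ and a bandwidth $W$, Fasolo *et al.* [6] argued that the broadband TMSV emission of a JTWPA makes it an optimal candidate source. They did not compare it with general quantum sources or account for idler storage.

For a perfect memory, such comparisons are available. Nair and Gu [7] proved that every probe with $N$ signal photons in total, on average, obeys

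$$P_e\ge\frac14\left(1-\frac{\eta}{N_B+1}\right)^{N},\qquad(2)$$

so dim TMSV states are nearly optimal. TMSV states, or coherent states when there is no idler, are also optimal for asymmetric discrimination [8]. The same holds for two-mode and single-mode probes in the limit of zero reflectance [9].

Less is known when the memory has transmissivity $\tau<1$. The TMSV rate becomes $\tau R_q$, which is the origin of the familiar requirement $\tau>1/4$ for a quantum advantage [10]. This requirement describes one particular probe. Kim *et al.* [11] studied two-mode Gaussian probes at small reflectance and found that single-mode Gaussian operations do not compensate for the loss. On the other hand, non-Gaussian error correction of the idler can help [12]. To our knowledge, the best bound valid for all probes has remained (2), which does not depend on $\tau$. It leaves open whether a suitable source or code could keep the full advantage at any loss.

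In the following, we settle this question. Section 2 gives the rate achieved by a JTWPA. Section 3 proves a bound for arbitrary sources, whose exponent in a bright background is two to four times smaller than that of (2) for every $\tau\le1/2$. Section 4 shows that the bound is attained. The new contribution is the bound for $\tau\le1/2$. The protocols that attain it are known, and we derive their rates for completeness.

## 2. JOSEPHSON TRAVELING WAVE PARAMETRIC AMPLIFIER WITH A LOSSY MEMORY

Let $\Theta_n(\beta)$ be the thermal state with $n$ photons, displaced by $\beta$. We use the target model of [2,7], with known phase, equal priors and frequency-dependent parameters. A coherent state $|\alpha\rangle$ of the signal mode $a_k$, $k=1,\dots,M$, returns as $\Theta_{N_{B,k}}(\sqrt{\eta_k}\,\alpha)$ if the target is present and as $\Theta_{N_{B,k}}(0)$ otherwise. This specifies both channels, since a channel is determined by its action on coherent states. We assume $N_{B,k}>0$.

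A *probe* is any state of the signal modes, any finite number of idler modes and a classical register, with finite $N_{S,k}=\langle a_k^\dagger a_k\rangle$. It may be entangled across all modes, and the idler energy is unconstrained. The register is stored perfectly. The idler modes pass through the channel $\Lambda$, which mixes each of them with vacuum at transmissivity $\tau$. The receiver then makes an arbitrary joint measurement. Encoding before storage is thus part of the probe, and decoding is part of the receiver.

We define

$$\gamma_k=\frac{\eta_k}{N_{B,k}+1},\qquad\lambda_k=\frac{N_{B,k}}{N_{B,k}+1},\qquad\tau_k^*=\frac1{(1+\sqrt{\lambda_k})^2},\qquad(3)$$

and drop $k$ when only one mode is involved. Note that $\tau^*>1/4$, and $\tau^*\to1/4$ as $N_B\to\infty$.

The Powers–Størmer inequality $\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1$ [13] gives $P_e\le Q/2$, where $Q=\mathrm{Tr}\sqrt\rho\sqrt\sigma$ is the overlap of the two states to be distinguished. For displaced thermal states, the standard Gaussian formula is

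$$\mathrm{Tr}\sqrt{\Theta_{n_0}(0)}\sqrt{\Theta_{n_1}(\beta)}=\frac{\sqrt{(1-s_0^2)(1-s_1^2)}}{1-s_0s_1}\exp\left[-\frac{(1-s_0)(1-s_1)}{1-s_0s_1}|\beta|^2\right],\qquad(4)$$

with $s_i^2=n_i/(n_i+1)$. Setting $n_0=n_1=N_B$ recovers the coherent-state result $Q=\exp(-\tau^*\gamma N_S)$ of [2].

An ideal JTWPA emits independent TMSV pairs with $N_{S,k}=\sinh^2\kappa_k$, where $\kappa_k$ is the squeezing parameter at the frequency of mode $k$ [6].

**Proposition 1.** *With this source and no idler encoding, there is a receiver for which*

$$P_e\le\frac12\prod_{k=1}^M\frac1{1+\tau\gamma_kN_{S,k}\,\xi_k},\qquad\xi=\frac{(1+N_S)\left(\sqrt{1+\tau N_S}-\sqrt{\tau N_S}\right)^2}{(1+\gamma N_S)^2}.\qquad(5)$$

*Proof.* As in [14], heterodyne each return, with outcome $y$, and keep the idler. Without the target, $y$ is a complex Gaussian of variance $V_0=N_B+1$, and the idler is $\Theta_{n_0}(0)$ with $n_0=\tau N_S$.

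With the target, $y$ has variance $V_1=V_0+\eta N_S$. Up to a fixed phase, the idler is $\Theta_{n_1}(Cy^*/V_1)$, where $C^2=\eta\tau N_S(N_S+1)$ and $n_1=n_0-C^2/V_1\le n_0$.

The prefactor in (4) is at most one, and the coefficient of $-|\beta|^2$ decreases with $s_1$. So (4) is at most $e^{-q|\beta|^2}$, with $q=(\sqrt{1+n_0}-\sqrt{n_0})^2$. Integrating over $y$, the overlap per pair is at most

$$\left[\frac{V_0+V_1}{2\sqrt{V_0V_1}}+\frac{qC^2\sqrt{V_0V_1}}{V_1^2}\right]^{-1}\le\left[1+\frac{qC^2V_0}{V_1^2}\right]^{-1}.$$

Multiplying over the pairs gives (5). ∎

Since $\xi\to1$ as $N_S\to0$, spreading the energy over many modes yields an exponent $\tau\gamma$ per photon.

## 3. LIMIT FOR ARBITRARY SOURCES

Define

$$c_k=\begin{cases}\max(\tau,\tau_k^*),&\tau\le1/2,\\1,&\tau>1/2,\end{cases}\qquad\varepsilon=\max_k\frac{\eta_k}{N_{B,k}},\qquad g(\varepsilon)=\frac{-\ln(1-\varepsilon)}{\varepsilon}.\qquad(6)$$

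For $0<\varepsilon<1$ one has $1\le g(\varepsilon)\le1/(1-\varepsilon)$.

**Theorem 1.** *Let $0<\varepsilon<1$. Every probe and every receiver satisfy*

$$P_e\ge\frac{e^{-E}}{4\sqrt{\pi/2+4E/\pi}},\qquad E=g(\varepsilon)\sum_{k=1}^Mc_k\gamma_kN_{S,k}.\qquad(7)$$

The proof has two parts. For $\tau\le1/2$, the memory output can be supplied to two receivers at once, and this limits how fast the received state can change with the echo amplitude. A rotational symmetry then turns this infinitesimal statement into a bound on $P_e$.

We prove the stronger inequality

$$P_e\ge\frac14\int_{-\infty}^{\infty}e^{-(1+4\omega^2)E}\,\mathrm{sech}(\pi\omega)\,d\omega,\qquad(8)$$

which implies (7) because $\mathrm{sech}\,x\ge e^{-x^2/2}$.

The right side of (8) is convex in $E$, and $E$ is linear in the probe. A general probe is a mixture of pure signal–idler states, and revealing the label of the mixture can only help the receiver. It therefore suffices to treat a pure state $\psi$ with no register.

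We may also assume that $\psi$ has a bounded number of signal photons. Indeed, its normalized truncations converge in trace norm, and their $N_{S,k}$ converge too.

Below, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, $\langle A,B\rangle=\mathrm{Tr}A^\dagger B$, and a dagger on a channel denotes its Heisenberg dual.

### 3.1 Two copies of the memory output

The first lemma adapts to bosonic loss the eigenvalue argument used for the biased Erdős–Ko–Rado theorem [15].

**Lemma 1.** *Let $\tau\le1/2$. There is a channel $\Lambda_2$ with two outputs, each with marginal $\Lambda$, such that for every $c\in[\tau,1]$ and every bounded operator $K$,*

$$\Lambda^\dagger(K)^\dagger\Lambda^\dagger(K)\le c\,\Lambda^\dagger(K^\dagger K)+(1-c)\,\Lambda_2^\dagger(K^\dagger\otimes K).\qquad(9)$$

*Proof.* Put $t=\tau/(1-\tau)\le1$. To each idler mode $d$, attach two vacuum modes $e,e'$, and set

$$f=-te+\sqrt{1-t^2}\,e',\qquad d_1=\sqrt\tau\,d+\sqrt{1-\tau}\,e,\qquad d_2=\sqrt\tau\,d+\sqrt{1-\tau}\,f.$$

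Then $[d_1,d_2^\dagger]=\tau-(1-\tau)t=0$. So the modes $d_1$ and $d_2$ form two separate systems, which we take as the outputs of $\Lambda_2$.

Let $K_i$ be $K$ acting on the modes $d_i$, and let $\chi$ be an input vector. Expanding in multimode Fock states of the ancillas,

$$K_1|\chi,0\rangle=\sum_\mu\chi_\mu\otimes|\mu\rangle_e,\qquad K_2|\chi,0\rangle=\sum_\mu\chi_\mu\otimes|\mu\rangle_f .$$

In each sum the orthogonal ancilla modes stay in vacuum. The vectors $\chi_\mu$ are the same in both sums, and $\chi_0=\Lambda^\dagger(K)\chi$. Moreover, ${}_e\langle\mu|\mu'\rangle_f=\delta_{\mu\mu'}(-t)^{|\mu|}$, where $|\mu|$ is the total photon number.

The expectation in $\chi$ of the right side of (9) is therefore

$$\sum_\mu\left[c+(1-c)(-t)^{|\mu|}\right]\|\chi_\mu\|^2 .$$

The bracket equals one for $\mu=0$. Otherwise it is at least $c-(1-c)t$, which is nonnegative because $c\ge\tau$. The sum is thus at least $\|\chi_0\|^2$. ∎

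The second lemma is an interpolation estimate, related to the quantum maximal correlation of [16].

**Lemma 2.** *Let $\rho^{(2)}$ be a bipartite state with both marginals equal to $\rho$. Let $K$ have finitely many nonzero entries in an eigenbasis of $\rho$. Then*

$$\left|\mathrm{Tr}\,\rho^{(2)}(K^\dagger\otimes K)\right|\le\min(u^2,w^2),\qquad u=\|\sqrt\rho K\|_2,\quad w=\|\rho^{1/4}K\rho^{1/4}\|_2.\qquad(10)$$

*Proof.* Applying the Cauchy–Schwarz inequality with the two commuting factors in either order gives

$$\left|\mathrm{Tr}\,\rho^{(2)}(A^\dagger\otimes B)\right|\le\min\left(\|A\sqrt\rho\|_2\|B\sqrt\rho\|_2,\ \|\sqrt\rho A\|_2\|\sqrt\rho B\|_2\right).$$

This proves the bound $u^2$.

For the bound $w^2$, compress $K$ to the support of $\rho$, which changes neither $w$ nor the left side of (10). Put

$$K_\zeta=\rho^\zeta K\rho^{-\zeta},\qquad G(\zeta)=\mathrm{Tr}\,\rho^{(2)}\big[(K_{\bar\zeta})^\dagger\otimes K_\zeta\big].$$

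The function $G$ is entire and bounded on vertical strips. For $\mathrm{Re}\,\zeta=1/4$ we have $\|K_\zeta\sqrt\rho\|_2=w$, and for $\mathrm{Re}\,\zeta=-1/4$ we have $\|\sqrt\rho K_\zeta\|_2=w$. Thus $|G|\le w^2$ on both lines, and the three-lines theorem gives $|G(0)|\le w^2$. ∎

### 3.2 An auxiliary echo

Set $r_k=\sqrt{\eta_k/\varepsilon}$, so that $r_k^2\le N_{B,k}$. Let $\mathcal H$ be the channel that heterodynes all the signal modes, with outcome $z\in\mathbb C^M$, and prepares

$$\sigma_z=\bigotimes_k\Theta_{N_{B,k}-r_k^2}(r_kz_k).$$

It maps $|\alpha\rangle$ to $\bigotimes_k\Theta_{N_{B,k}}(r_k\alpha_k)$. It thus produces a stronger echo than the target, but one that can still be copied.

Call its output modes $b_k$, and put $\Gamma=\mathcal H\otimes\Lambda$ and $\rho=\Gamma(|\psi\rangle\langle\psi|)$.

**Lemma 3.** *The operators $Z_k=b_k\sqrt\rho-\sqrt{\lambda_k}\sqrt\rho\,b_k$ satisfy*

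$$\|Z_k\|_2^2\le\frac{c_k\,r_k^2\,N_{S,k}}{(N_{B,k}+1)^2}.\qquad(11)$$

*Proof.* Fix $k$ and drop the index. Let $K$ be as in Lemma 2, and put $v=\|K\sqrt\rho\|_2$. We first show that

$$\|\Gamma^\dagger(K)\psi\|^2\le c\,\big(v^2+\lambda u^2+2\sqrt\lambda\,w^2\big)=c\,\big\|K\sqrt\rho+\sqrt\lambda\sqrt\rho K\big\|_2^2.\qquad(12)$$

For $\tau>1/2$, this follows from the Schwarz inequality $\Gamma^\dagger(K)^\dagger\Gamma^\dagger(K)\le\Gamma^\dagger(K^\dagger K)$.

For $\tau\le1/2$, define the idler vectors $\psi_z=\pi^{-M/2}\langle z|\psi\rangle$ and the idler operators $K_z=\mathrm{Tr}_b[(\sigma_z\otimes1)K]$. For every vector $\phi$,

$$\langle\phi|\Gamma^\dagger(K)\psi\rangle=\int\langle\phi_z|\Lambda^\dagger(K_z)\psi_z\rangle\,d^{2M}z,\qquad\int\|\phi_z\|^2d^{2M}z=\|\phi\|^2.$$

Apply the Cauchy–Schwarz inequality, then Lemma 1, and then the Schwarz inequality $K_z^\dagger K_z\le(K^\dagger K)_z$. This gives

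$$\|\Gamma^\dagger(K)\psi\|^2\le\int\|\Lambda^\dagger(K_z)\psi_z\|^2d^{2M}z\le c\,v^2+(1-c)\,\mathrm{Tr}\,\rho^{(2)}(K^\dagger\otimes K),$$

where

$$\rho^{(2)}=\int\sigma_z\otimes\sigma_z\otimes\Lambda_2(|\psi_z\rangle\langle\psi_z|)\,d^{2M}z$$

has both marginals equal to $\rho$. The condition $c\ge\tau^*$ is equivalent to $1-c\le c(\lambda+2\sqrt\lambda)$. Lemma 2 therefore bounds the last term by $c(\lambda u^2+2\sqrt\lambda\,w^2)$, proving (12).

Next, the state $\Theta=\Theta_{N_B}(\beta)$ obeys $(b-\beta)\Theta=\lambda\Theta(b-\beta)$. Hence

$$b\,\mathcal H(X)-\lambda\,\mathcal H(X)\,b=(1-\lambda)\,r\,\mathcal H(aX)$$

holds for every coherent-state projector $X=|\alpha\rangle\langle\alpha|$. Comparing Taylor coefficients in $\alpha$ and $\alpha^*$ extends it to every $X=|n\rangle\langle n'|$. Since $\psi$ has a bounded number of signal photons, it follows that

$$Z\sqrt\rho+\sqrt\lambda\sqrt\rho\,Z=b\rho-\lambda\rho b=(1-\lambda)\,r\,\Gamma(a|\psi\rangle\langle\psi|).\qquad(13)$$

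Take the inner product of (13) with $K$, and write $Y=K\sqrt\rho+\sqrt\lambda\sqrt\rho K$. By (12),

$$|\langle Y,Z\rangle|=(1-\lambda)\,r\,\big|\langle\Gamma^\dagger(K)\psi|a\psi\rangle\big|\le(1-\lambda)\,r\sqrt{cN_S}\,\|Y\|_2.\qquad(14)$$

In an eigenbasis of $\rho$ with eigenvalues $p_i$, we have $Y_{ij}=(\sqrt{p_j}+\sqrt{\lambda p_i})K_{ij}$. Also, $Z_{ij}=0$ whenever $p_i=p_j=0$. We can therefore choose $K$ so that $Y$ is any finite truncation of the matrix $Z$, in which case $\langle Y,Z\rangle=\|Y\|_2^2$. Removing the truncation in (14), and using $1-\lambda=1/(N_B+1)$, gives (11). ∎

### 3.3 A sphere of echoes

Consider $L\ge2$ ports, each consisting of $M$ modes. Place the output of $\mathcal H$ in the first port and the background $\Theta_B=\bigotimes_k\Theta_{N_{B,k}}(0)$ in each of the others. Then mix the ports with beam splitters described by a real orthogonal $L\times L$ matrix $O$, the same for every $k$.

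A coherent input $|\alpha\rangle$ now produces the product of the states $\Theta_{N_{B,k}}(x_lr_k\alpha_k)$ over ports $l$ and modes $k$, where $x=Oe_1$. The resulting channel depends only on the unit vector $x$.

Let $\rho_x$ be the joint state of all ports and the stored idler for the probe $\psi$. For real $\omega$, define

$$F_\omega(x,y)=\big\langle\rho_x^{1/2+i\omega},\rho_y^{1/2+i\omega}\big\rangle.\qquad(15)$$

This is the Gram kernel of a family of unit vectors, so it is positive semidefinite. It is unchanged when the same orthogonal matrix is applied to $x$ and $y$. Hence $F_\omega(x,y)=f_\omega(x\cdot y)$, and $f_\omega$ is real and continuous, with $f_\omega(1)=1$. Finally, $f_\omega$ does not depend on $L$. After $x$ and $y$ are rotated into the first two ports, each remaining port contributes a factor $\mathrm{Tr}\,\Theta_B=1$.

Schoenberg's theorem [17] states that, if $f$ is continuous on $[-1,1]$ and $f(x\cdot y)$ is positive semidefinite on the unit sphere of $\mathbb R^L$ for every $L$, then $f$ is a power series with nonnegative, summable coefficients. Thus

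$$f_\omega(s)=\sum_{j\ge0}A_j(\omega)\,s^j,\qquad A_j(\omega)\ge0,\qquad\sum_jA_j(\omega)=1.\qquad(16)$$

We now bound the mean of the distribution $A_j(\omega)$. Take $L=2$, call the modes of the second port $b_k'$, and let

$$J=\sum_k\big(b_kb_k'^\dagger-b_k^\dagger b_k'\big)$$

generate the rotation. Since $\sqrt{\Theta_B}\,b_k'^\dagger=\sqrt{\lambda_k}\,b_k'^\dagger\sqrt{\Theta_B}$,

$$\big[J,\sqrt\rho\otimes\sqrt{\Theta_B}\big]=\sum_k\Big(Z_k\otimes b_k'^\dagger\sqrt{\Theta_B}+Z_k^\dagger\otimes\sqrt{\Theta_B}\,b_k'\Big).$$

The $2M$ second-port operators here are mutually orthogonal, with squared norms $N_{B,k}+1$. Lemma 3 gives

$$\big\|[J,\sqrt\rho\otimes\sqrt{\Theta_B}]\big\|_2^2=2\sum_k(N_{B,k}+1)\|Z_k\|_2^2\le\frac2\varepsilon\sum_kc_k\gamma_kN_{S,k}=:D.\qquad(17)$$

The left side is twice the Wigner–Yanase skew information [18] of the generator. The rotation moves $\sqrt{\rho_x}$ at constant speed in the Hilbert–Schmidt norm, and this speed is at most $\sqrt D$. Hence $\|\sqrt{\rho_x}-\sqrt{\rho_y}\|_2^2\le D\varphi^2$ when $x\cdot y=\cos\varphi$.

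For $p,q\ge0$, integrating the derivative of $s^{1/2+i\omega}$ from $q$ to $p$ shows that

$$|p^{1/2+i\omega}-q^{1/2+i\omega}|^2\le(1+4\omega^2)(\sqrt p-\sqrt q)^2.$$

Let $(p_i,|i\rangle)$ and $(q_j,|j'\rangle)$ be eigensystems of $\rho_x$ and $\rho_y$. Then

$$2\,[1-f_\omega(\cos\varphi)]=\sum_{i,j}|\langle i|j'\rangle|^2\,\big|p_i^{1/2+i\omega}-q_j^{1/2+i\omega}\big|^2\le(1+4\omega^2)D\varphi^2.$$

Divide by $2(1-\cos\varphi)$ and let $\varphi\to0$. Monotone convergence in (16) gives $\sum_jjA_j(\omega)\le(1+4\omega^2)D$. By Jensen's inequality,

$$f_\omega(s)\ge s^{(1+4\omega^2)D},\qquad0<s\le1.\qquad(18)$$

### 3.4 The error probability

Choose $x=(1,0)$ and $y=(\sqrt{1-\varepsilon},\sqrt\varepsilon)$. The amplitudes in the second port are then $0$ and $\sqrt\varepsilon\,r_k=\sqrt{\eta_k}$. Discarding the first port turns $\rho_x$ and $\rho_y$ into exactly the states received without and with the target. So $P_e$ is at least the minimum error probability for distinguishing $\rho_x$ from $\rho_y$.

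That minimum is attained by a projector $\Pi$. Following Nussbaum and Szkoła [19],

$$\begin{aligned}2P_e&\ge\mathrm{Tr}\,\rho_x\Pi+\mathrm{Tr}\,\rho_y(1-\Pi)\\&=\sum_{i,j}\Big(p_i|\langle i|\Pi|j'\rangle|^2+q_j|\langle i|(1-\Pi)|j'\rangle|^2\Big)\ge\sum_{i,j}\frac{p_iq_j}{p_i+q_j}|\langle i|j'\rangle|^2,\end{aligned}$$

where terms with $p_iq_j=0$ are omitted from the last sum. The Fourier transform of the hyperbolic secant gives

$$\frac{pq}{p+q}=\frac12\int p^{1/2-i\omega}q^{1/2+i\omega}\,\mathrm{sech}(\pi\omega)\,d\omega.$$

Since $\sum_{i,j}\sqrt{p_iq_j}\,|\langle i|j'\rangle|^2\le1$, the sum and the integral can be exchanged. Therefore

$$P_e\ge\frac14\int f_\omega\big(\sqrt{1-\varepsilon}\big)\,\mathrm{sech}(\pi\omega)\,d\omega .$$

Inserting (18), with $-\tfrac12D\ln(1-\varepsilon)=E$, proves (8) and Theorem 1. ∎

Theorem 1 also applies to other memories.

- **Unequal losses.** Take $\tau$ to be the largest transmissivity, and absorb the excess loss into the probe.
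- **Thermal noise.** If the memory adds $n_m$ thermal photons to each output, replace $\tau$ by $\max(\tau-n_m,0)$. For $n_m<\tau$, this memory is a quantum-limited amplifier followed by pure loss of transmissivity $\tau-n_m$. For $n_m\ge\tau$, it can be simulated by heterodyne detection and classical storage. In both cases the first stage can be absorbed into the probe.

## 4. OPTIMAL ERROR RATE

Take $\eta$ and $N_B$ constant over the band. Let $P_e^{\min}(N)$ be the infimum of $P_e$ over all $M$, all receivers, and all probes with $\sum_kN_{S,k}\le N$. Let $\mathcal R_-$ and $\mathcal R_+$ be the lower and upper limits of $-N^{-1}\ln P_e^{\min}(N)$ as $N\to\infty$.

**Theorem 2.** *For $0<\eta<N_B$ and every $\tau\in[0,1]$, with $c$ as in (6),*

$$\frac{c\,\eta}{N_B+1}\le\mathcal R_-\le\mathcal R_+\le\frac1{1-\eta/N_B}\cdot\frac{c\,\eta}{N_B+1}.\qquad(19)$$

*Proof.* The upper bound follows from Theorem 1. Coherent states give $\mathcal R_-\ge\tau^*\gamma$. Proposition 1, with $N_S\to0$, gives $\mathcal R_-\ge\tau\gamma$. This settles the case $\tau\le1/2$.

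For $\tau>1/2$ we protect the idler with a code, as suggested in [12]. Restricted to zero or one photon, each memory mode is a qubit amplitude-damping channel. Its coherent information for the maximally mixed input is $h(\tau/2)-h((1-\tau)/2)>0$, where $h$ is the binary entropy [20]. By the quantum coding theorem [21], a system of any fixed finite dimension can therefore be stored in finitely many modes with arbitrarily small error.

Fix $N_S$. For each TMSV pair, truncate the idler to a large finite dimension, encode it, and decode it after storage. This leaves the signal marginal unchanged. Under both hypotheses, the decoded pair is arbitrarily close in trace norm to the pair obtained with $\tau=1$.

The overlap $Q$ is continuous in trace norm by [13], and it is multiplicative over pairs. The per-pair bound in Proposition 1 then gives $\mathcal R_-\ge N_S^{-1}\ln(1+\gamma N_S\xi)$, with $\xi$ evaluated at $\tau=1$. Letting $N_S\to0$ yields $\mathcal R_-\ge\gamma$. ∎

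In a bright background $\tau^*\simeq1/4$, and Theorem 2 gives three regimes.

| Memory transmissivity | Optimal rate divided by the coherent-state rate | Source that attains it |
|---|---|---|
| $\tau\le1/4$ | $1$ | coherent state |
| $1/4\le\tau\le1/2$ | $4\tau$ | dim broadband JTWPA |
| $\tau>1/2$ | $4$ | dim broadband JTWPA with an encoded idler |

The optimum jumps by 3 dB at $\tau=1/2$. The case $\tau=0$ shows that coherent states are optimal, within the factor $g(\varepsilon)$, among all multimode idler-free probes. This extends the single-mode, zero-reflectance result of [9].

As an example, take $N_B=625$, corresponding to 10 GHz at room temperature, and $\eta=10^{-2}$. The two ends of (19) then differ by less than two parts in $10^5$.

The bound also says how the JTWPA should be driven. For $\tau=0.4$ and $N_S=10^{-3}$, that is $\kappa\simeq0.03$, Eq. (5) gives $\xi\simeq0.96$. The source then achieves about 96% of the largest error exponent allowed for any source of the same energy. At the high gain $\kappa\simeq3$ considered in [6], $\tau\xi\simeq1/4$, and (5) guarantees only about the coherent-state rate. The value of the large bandwidth is that it lets a given energy be delivered at low gain.

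## 5. CONCLUSIONS

In this paper, we determined the optimal error rate of quantum illumination with a pure-loss idler memory, within a factor $1/(1-\eta/N_B)$, at every transmissivity. The 6 dB loss threshold known for TMSV states holds for all sources and codes. Between 3 and 6 dB of loss, an ideal, weakly pumped JTWPA with sufficient time–bandwidth product is optimal, and encoding its idler does not improve the rate. With less than 3 dB of loss, encoding restores the full advantage in principle, although the codes required may be large.

The bound covers imperfect sources, whereas the achievable rates assume ideal TMSV emission and an ideal receiver. We have not treated adaptive transmission or error correction performed during storage. The exact optimum at fixed bandwidth, and for a memory that adds thermal noise, remains open.

## REFERENCES

[1] S. Lloyd, Science 321, 1463 (2008).

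[2] S.-H. Tan *et al.*, Phys. Rev. Lett. 101, 253601 (2008).

[3] S. Barzanjeh *et al.*, Phys. Rev. Lett. 114, 080503 (2015).

[4] S. Barzanjeh, S. Pirandola, D. Vitali, J. M. Fink, Sci. Adv. 6, eabb0451 (2020).

[5] R. Assouly *et al.*, Nat. Phys. 19, 1418 (2023).

[6] L. Fasolo, A. Greco, E. Enrico, F. Illuminati, R. Lo Franco, D. Vitali, P. Livreri, "Josephson Traveling Wave Parametric Amplifiers as non-classical light source for Microwave Quantum Illumination", arXiv preprint (June 2021).

[7] R. Nair, M. Gu, "Fundamental limits of quantum illumination", arXiv:2002.12252.

[8] G. De Palma, J. Borregaard, "The minimum error probability of quantum illumination", arXiv:1802.02158.

[9] M. Bradshaw *et al.*, "Optimal probes for continuous variable quantum illumination", arXiv:2010.09156.

[10] A. Karsa, A. Fletcher, G. Spedalieri, S. Pirandola, "Quantum Illumination and Quantum Radar: A Brief Overview", arXiv:2310.06049.

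[11] D. H. Kim *et al.*, "Gaussian Quantum Illumination via Monotone Metrics", arXiv:2302.07498.

[12] B.-H. Wu, Z. Zhang, Q. Zhuang, "Continuous-variable quantum repeaters based on bosonic error-correction and teleportation: architecture and applications", arXiv:2109.07086.

[13] R. T. Powers, E. Størmer, Commun. Math. Phys. 16, 1 (1970).

[14] H. Shi, B. Zhang, Q. Zhuang, "Fulfilling entanglement's optimal advantage via converting correlation to coherence", arXiv:2207.06609.

[15] E. Friedgut, Combinatorica 28, 503 (2008).

[16] S. Beigi, J. Math. Phys. 54, 082202 (2013).

[17] I. J. Schoenberg, "Positive definite functions on spheres", Duke Math. J. 9, 96 (1942).

[18] E. P. Wigner, M. M. Yanase, Proc. Natl. Acad. Sci. USA 49, 910 (1963).

[19] M. Nussbaum, A. Szkoła, Ann. Statist. 37, 1040 (2009).

[20] V. Giovannetti, R. Fazio, Phys. Rev. A 71, 032314 (2005).

[21] I. Devetak, IEEE Trans. Inf. Theory 51, 44 (2005).
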